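\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\bag}{\mathsf{bag}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\CMSO}{\mathsf{CMSO}}

\title{A Short Proof of Courcelle's Theorem in Truly Linear FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen, Lokshtanov, and Saurabh recently showed that a $\CMSO_2$-sentence $\varphi$ can be evaluated on a graph with $n$ vertices, $m$ edges, and treewidth at most $k$ in time $\OO(n+m)+f(k,\varphi)$ [arXiv:2607.11230].

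We give a short proof of this theorem. We contract the input graph, encode the contracted graph as a labeled tree, and undo the contraction by replacing nodes of the tree with paths. A tree automaton then decides $\varphi$ with one table lookup per node. Apart from textbook facts, the proof uses only Bodlaender's algorithm and the translation of $\MSO$ on trees into automata.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many parameterized problems can be solved in time $f(k)\cdot n$, where $n$ is the size of the input and $k$ is the parameter. Bumpus et al.~\cite{BDE26} asked which of them can be solved on a word-RAM in time $\OO(n)+f(k)$, with an absolute constant in the $\OO$-notation. They named this class \emph{Truly Linear FPT} (TLFPT), and showed that it is strictly smaller.

A central example of a multiplicative bound is Courcelle's theorem~\cite{Cou90,ALS91}. Combined with the algorithm of Bodlaender~\cite{Bod96}, it evaluates a $\CMSO_2$-sentence $\varphi$ on a graph of treewidth at most $k$ in time $f(k,\varphi)\cdot n$. Korhonen, Lokshtanov, and Saurabh~\cite{KLS26} made this bound additive, which answered three questions from~\cite{BDE26}. The purpose of this paper is to give a simpler proof of their main theorem.

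\begin{restatable}[\cite{KLS26}]{theorem}{mainthm}
\label{thm:main}
There are a computable function $f$ and an algorithm with the following behavior. Its input is a graph $G$ with $n$ vertices and $m$ edges, an integer $k$, and a $\CMSO_2$-sentence $\varphi$. In time $\OO(n+m)+f(k,\varphi)$, it either correctly reports that $\tw(G)>k$ or decides whether $G\models\varphi$.
\end{restatable}

The proof goes through a representation of $G$ that we call a \emph{$b$-encoding}. This is a binary tree in which every vertex and every edge of $G$ occurs as exactly one node. Vertices carry labels from $\{1,\ldots,b\}$, and each endpoint of an edge is the nearest ancestor of that edge with the endpoint's label. Most of the work is in the following theorem.

\begin{restatable}{theorem}{encthm}
\label{thm:enc}
There are a computable function $g$ and an algorithm that takes a graph $G$ with $n$ vertices and $m$ edges and an integer $k$, and in time $\OO(n+m)+g(k)$ either correctly reports that $\tw(G)>k$ or outputs a $g(k)$-encoding of $G$.
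\end{restatable}

Theorem~\ref{thm:main} follows by the classical method of Arnborg, Lagergren, and Seese~\cite{ALS91} (see also~\cite{FFG02}): translate $\varphi$ into a tree automaton and run it on the encoding. The number of labels and the sentence affect the size of the transition table, but not the cost of a lookup.

The same method gives two extensions. The first is equivalent to the computation of $\CMSO_2$-types in~\cite[Section~4]{KLS26}, from which that paper derives its applications to treewidth, pathwidth, and planar minors. The second is suggested in~\cite{KLS26} without proof.

\begin{restatable}{corollary}{listcor}
\label{cor:list}
Theorem~\ref{thm:main} also holds when $\varphi$ is a finite list of sentences, all of which are to be decided.
\end{restatable}

\begin{restatable}{corollary}{witcor}
\label{cor:witness}
Theorem~\ref{thm:main} also holds when $\varphi$ has a free set variable, and the task is to find a set $X$ with $G\models\varphi(X)$ or report that there is none.
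\end{restatable}

\paragraph{Sketch of the proof.}
To prove Theorem~\ref{thm:enc}, we partition $V(G)$ into parts of bounded size whose contraction gives a minor of $G$. The minor is so much smaller than $G$ that Bodlaender's algorithm is affordable on it, and this yields an encoding of the minor. We then replace each node of the encoding by a path listing the vertices and edges of $G$ that were contracted into it. The result is an encoding of $G$. The number of labels is multiplied by the size of the parts, but each vertex and edge of $G$ is written only once.

\paragraph{Comparison with earlier work.}
The plan of contracting first, and of merging pieces that have equal neighborhoods, is taken from~\cite{KLS26}. There, the contraction is undone in the bags of a tree decomposition, which repeats each part once for every bag containing it. To pay for this, and for the later dynamic programming, the decomposition is first normalized and then compressed, by tree partitioning and an LCA-closure, into one with few nodes and large leaf bags. The types of the leaves are tabulated by packing boundaried graphs into machine words, and the other nodes are handled by composing types. All of these steps, and with them the decomposition theorem of~\cite{KLS26}, are avoided by the observation that an encoding can be uncontracted directly (Lemma~\ref{lem:uncontract}). This observation is our main contribution.

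We also find the partition more simply. In place of a degree threshold and a separate partitioning lemma for bounded-degree graphs, we use truncated breadth-first search. This is the \emph{cloud partition} of Hammer, Kammer, and Meintrup~\cite{HKM22}, who use it for space-efficient algorithms and also merge small parts with equal neighborhoods, without limiting the merged size. Encodings themselves are a variant of standard tree representations of graphs of bounded treewidth~\cite{ALS91,FFG02,CE12}, and Lemmas~\ref{lem:slow} and~\ref{lem:automaton} are the classical arguments adapted to this variant.

\section{Preliminaries}
We write $[b]=\{1,\ldots,b\}$. As in~\cite{BDE26,KLS26}, the model is the word-RAM with words of logarithmic length. We may assume that $n$ exceeds any fixed computable function of $k$ and $\varphi$, since the remaining inputs can be solved by brute force within the additive term. Hence labels, automaton states, and table addresses each fit in a word. All constants in $\OO$-notation are absolute.

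\subsection{Graphs}
Graphs are simple. The input graph of an algorithm has vertex set $[n]$ and is given by a list of its $m$ edges. For a partition $\cP$ of $V(G)$, the graph $G/\cP$ has the parts as its vertices, and two distinct parts are adjacent if an edge of $G$ joins them. Radix sort~\cite[Section~3.2]{AHU74} computes $G/\cP$ in time $\OO(n+m)$, with sorted adjacency lists, and with a list of the edges of $G$ inside each part and between each two adjacent parts. Sorting these adjacency lists lexicographically groups the parts by their neighborhoods within the same time bound.

Trees are rooted, and a node counts as its own ancestor. In a \emph{binary} tree, each node has at most one left child, at most one right child, and no others. To \emph{expand} a node $t$ into a non-empty sequence $x_1,\ldots,x_j$ means to replace $t$ by the path $x_1\cdots x_j$, where $x_1$ takes the place of $t$ and $x_j$ inherits its children.

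A \emph{tree decomposition} of $G$ consists of a tree $T$ and a set $\bag(t)\subseteq V(G)$ for each node $t$. Adjacent vertices must share a bag, and the nodes whose bags contain a given vertex $v$ must form a non-empty subtree. The root of this subtree is the \emph{home} of $v$, denoted by $t_v$. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} $\tw(G)$ is the least possible width. Taking a minor does not increase treewidth, and $\tw(G)\le k$ implies $m\le kn$.

\begin{observation}
\label{obs:home}
If $u$ and $v$ share a bag and $t_u$ is at least as deep as $t_v$, then $v\in\bag(t_u)$.
\end{observation}
\begin{proof}
Let $u,v\in\bag(t)$. Both homes are ancestors of $t$, so $t_u$ lies on the path from $t_v$ to $t$. All bags on this path contain $v$.
\end{proof}

\begin{theorem}[Bodlaender~\cite{Bod96}]
\label{thm:bod}
For some computable function $c_0$, one can, given $G$ and $k$, in time $c_0(k)\cdot(n+m)$ either determine that $\tw(G)>k$ or find a tree decomposition of $G$ of width at most $k$.
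\end{theorem}

\subsection{$\CMSO_2$ and tree automata}
The logic $\CMSO_2$ quantifies over vertices, edges, sets of vertices, and sets of edges~\cite{CE12}. Its atoms express equality, membership, inclusion, incidence of a vertex and an edge, and $|X|\equiv a\pmod p$ for constants $a$ and $p$.

For a finite alphabet $\Sigma$, a \emph{$\Sigma$-tree} is a binary tree with a letter from $\Sigma$ at every node. The logic $\MSO$ on $\Sigma$-trees quantifies over nodes and sets of nodes. Its atoms express equality, membership, the two child relations, and that a node has a given letter.

A \emph{tree automaton} over $\Sigma$ has a finite set $S$ of states, some of them accepting, and a transition table $\delta\colon\Sigma\times(S\cup\{\bot\})^2\to S$. It assigns states to a $\Sigma$-tree from the bottom up. A node with letter $\sigma$ gets the state $\delta(\sigma,q_1,q_2)$, where $q_1$ and $q_2$ are the states of its left and right child, and $\bot$ stands for a missing child. The tree is \emph{accepted} if the root gets an accepting state.

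\begin{theorem}[Doner~\cite{Don70}, Thatcher and Wright~\cite{TW68}]
\label{thm:dtw}
From $\Sigma$ and an $\MSO$-sentence $\psi$ on $\Sigma$-trees, one can compute a tree automaton that accepts exactly the $\Sigma$-trees satisfying $\psi$.
\end{theorem}

\subsection{Encodings}
A \emph{$b$-encoding} of $G$ is a pair $(T,\lambda)$. Here $T$ is a binary tree whose nodes are the vertices of $G$, the edges of $G$, and any number of \emph{blank} nodes, and $\lambda\colon V(G)\to[b]$ is a labeling. We require the following for every edge $e$ of $G$ and each endpoint $v$ of $e$:
\begin{quote}
$(\ast)$\quad $v$ is an ancestor of $e$, and no other vertex on the path of $T$ from $v$ to $e$ has the label $\lambda(v)$.
\end{quote}

\section{Computing an encoding}
This section proves Theorem~\ref{thm:enc}. We begin with a version of it whose running time is multiplicative.

\begin{lemma}
\label{lem:slow}
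For some computable function $c$ with positive integer values, one can, given $G$ and $k$, in time $c(k)\cdot n+\OO(m)$ either determine that $\tw(G)>k$ or find a $(k+1)$-encoding of $G$.
\end{lemma}
\begin{proof}
If $m>kn$, then $\tw(G)>k$. Otherwise we apply Theorem~\ref{thm:bod}, and may assume that it returns a decomposition. We label the vertices from the top down so that $\lambda$ is injective on every bag. At a node $t$, the vertices of $\bag(t)$ that already have labels lie in the bag of the parent, so their labels are distinct. We give the others distinct labels from $[k+1]$ that are still unused in $\bag(t)$.

For an edge $e=uv$, let its home $t_e$ be the deeper of $t_u$ and $t_v$. By Observation~\ref{obs:home}, $u,v\in\bag(t_e)$. We expand each node $t$ into the vertices with home $t$, then the edges with home $t$, and then a blank node. Further blank nodes make the tree binary.

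To check $(\ast)$, let $v$ be an endpoint of $e$. As $t_v$ is an ancestor of $t_e$, and vertices are listed before edges, $v$ is an ancestor of $e$. Any other vertex $w$ between them has its home on the path from $t_v$ to $t_e$. All bags on this path contain $v$, so $w$ shares a bag with $v$ and $\lambda(w)\ne\lambda(v)$. Since $m\le kn$, the construction takes time at most $n$ times a computable function of $k$.
\end{proof}

The next lemma is the reason for working with encodings. Its running time does not depend on $b$ or $s$.

\begin{lemma}
\label{lem:uncontract}
Given $G$, a partition $\cP$ of $V(G)$ into parts of size at most $s$, and a $b$-encoding $(T,\lambda)$ of $G/\cP$, one can find a $bs$-encoding of $G$ in time $\OO(n+m+|V(T)|)$.
\end{lemma}
\begin{proof}
Identify $[bs]$ with $[b]\times[s]$, and give the $i$th vertex of each part $P$ the label $(\lambda(P),i)$. Expand each node $P\in\cP$ of $T$ into the vertices of $P$, followed by the edges of $G$ inside $P$. Expand each node $PP'\in E(G/\cP)$ into the edges of $G$ between $P$ and $P'$. The tree stays binary, and every vertex and edge of $G$ is inserted once, in constant time.

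To check $(\ast)$, let $v\in P$ be an endpoint of $e$. The other vertices of $P$ differ from $v$ in the second coordinate of their labels. If $e$ is inside $P$, then $v$ is an ancestor of $e$ and all vertices between them belong to $P$, so we are done. Otherwise $e$ joins $P$ to another part $P'$. By $(\ast)$ for $(T,\lambda)$, the node $P$ is an ancestor of $PP'$, and no other part between them has the label $\lambda(P)$. Thus $v$ is an ancestor of $e$, and every vertex between them that is not in $P$ differs from $v$ in the first coordinate.
\end{proof}

It remains to find a good partition. To count its parts we need a known bound on neighborhood complexity. The proof below is a condensed form of the argument in~\cite[Section~3]{KLS26}.

\begin{lemma}
\label{lem:count}
Let $H$ be a graph with $\tw(H)\le k$, and let $A\subseteq V(H)$. If the vertices outside $A$ are pairwise non-adjacent and have pairwise distinct neighborhoods, then $|V(H)|\le 2^{k+1}|A|+1$.
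\end{lemma}
\begin{proof}
Fix a tree decomposition of width at most $k$. At most one vertex outside $A$ is isolated. Charge every other vertex $x\notin A$ to a neighbor $a\in A$ whose home is deepest.

If $t_a$ is at least as deep as $t_x$, then $x\in\bag(t_a)\setminus\{a\}$ by Observation~\ref{obs:home}. For each $a$, this leaves at most $k$ choices of $x$. Otherwise $t_x$ is deeper than the homes of all neighbors of $x$, and the observation gives $N(x)\subseteq\bag(t_x)$. Now every vertex of $N(x)$ shares a bag with $a$, so the observation also gives $N(x)\subseteq\bag(t_a)$. As $a\in N(x)$, this leaves at most $2^k$ choices of $N(x)$, and hence of $x$. In total, $|V(H)|\le(1+k+2^k)|A|+1\le2^{k+1}|A|+1$.
\end{proof}

\begin{lemma}
\label{lem:partition}
Given $G$ and an integer $h\ge1$, one can find in time $\OO(n+m)$ a partition $\cP$ of $V(G)$ such that
\begin{itemize}
\item every part has fewer than $2h$ vertices,
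\item $G/\cP$ is isomorphic to a minor of $G$, and
\item $|\cP|\le 2^{\tw(G)+1}\cdot n/h+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a vertex set \emph{large} if it has at least $h$ vertices, and \emph{small} otherwise. While some vertex is not assigned to a part, run breadth-first search from it through unassigned vertices. Stop when $h$ vertices have been found or no more can be reached, and make the vertices found a part. Each adjacency list is read at most once, so this produces a partition $\cP_0$ in time $\OO(n+m)$. Its parts are connected, so $G/\cP_0$ is a minor of $G$. A small part has no unassigned neighbor when it is created, so it is not adjacent to any later part. In particular, no two small parts are adjacent.

Next, group the small parts by their neighborhoods in $G/\cP_0$. Within each group, unite parts one at a time, and start a new union whenever the current one becomes large. Let $\cP$ consist of these unions and the large parts of $\cP_0$. This step also takes time $\OO(n+m)$, and every part of $\cP$ has fewer than $2h$ vertices. Merging non-adjacent vertices with equal neighborhoods has the same effect as deleting all but one of them, so $G/\cP$ is isomorphic to a subgraph of $G/\cP_0$.

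Each group leaves at most one small union. Hence the small parts of $\cP$ are pairwise non-adjacent and have distinct neighborhoods in $G/\cP$. There are at most $n/h$ large parts, and taking them as the set $A$ in Lemma~\ref{lem:count} gives the bound on $|\cP|$.
\end{proof}

We can now combine the lemmas.

\encthm*
\begin{proof}
Let $c$ be the function of Lemma~\ref{lem:slow}. Apply Lemma~\ref{lem:partition} with $h=2^{k+1}c(k)$ to obtain $\cP$. If $|\cP|>n/c(k)+1$, then $\tw(G)>k$. Otherwise apply Lemma~\ref{lem:slow} to $G/\cP$, which takes time
\[
c(k)\cdot|\cP|+\OO(m)\le n+c(k)+\OO(m).
\]
If it determines that $\tw(G/\cP)>k$, then $\tw(G)>k$, because $G/\cP$ is isomorphic to a minor of $G$. If not, it returns a $(k+1)$-encoding of $G/\cP$, whose size is bounded by the time spent on it. Lemma~\ref{lem:uncontract} turns this into a $2h(k+1)$-encoding of $G$ in time $\OO(n+m+c(k))$.
\end{proof}

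\section{$\CMSO_2$ model checking}
We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:enc}, and then prove the two corollaries.

\subsection{Proof of Theorem~\ref{thm:main}}
Let the alphabet $\Sigma_b$ consist of the elements of $[b]$, the subsets of $[b]$ of size at most two, and a blank letter. We view a $b$-encoding as a $\Sigma_b$-tree: a vertex $v$ has the letter $\lambda(v)$, an edge $uv$ has the letter $\{\lambda(u),\lambda(v)\}$, and a blank node has the blank letter. Each letter can be computed in constant time.

\begin{lemma}
\label{lem:automaton}
From $b$ and a $\CMSO_2$-sentence $\varphi$, one can compute a tree automaton over $\Sigma_b$ that accepts a $b$-encoding of a graph $G$ if and only if $G\models\varphi$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:dtw}, it suffices to rewrite $\varphi$ as an $\MSO$-sentence about the encoding. The vertices and edges of $G$ are nodes of the tree and can be recognized by their letters, so we restrict each quantifier to nodes, or sets of nodes, of the appropriate kind. Equality, membership, and inclusion keep their meaning. Two kinds of atoms remain.

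\emph{Incidence.} By $(\ast)$, a vertex $x$ is an endpoint of an edge $y$ if and only if, for some $i$ contained in the letter of $y$, the nearest ancestor of $y$ with the letter $i$ is $x$. This is expressible in $\MSO$, because $x$ is an ancestor of $y$ exactly when $x$ belongs to every set that contains $y$ and is closed under taking parents.

\emph{Counting.} We have $|X|\equiv a\pmod p$ if and only if the nodes can be given residues modulo $p$ as follows: the root has residue $a$, and the residue of each node $t$ is the sum of those of its children, plus one if $t\in X$. This is expressible by quantifying over the $p$ residue classes.
\end{proof}

\mainthm*
\begin{proof}
Apply Theorem~\ref{thm:enc}. Unless it reports that $\tw(G)>k$, we obtain a $g(k)$-encoding of $G$ with at most $\OO(n+m)+g(k)$ nodes. Compute the automaton of Lemma~\ref{lem:automaton} for $g(k)$ and $\varphi$, and store its transition table in an array. The time for this is a computable function of $k$ and $\varphi$. Finally, run the automaton on the encoding, using one lookup per node, and answer that $G\models\varphi$ exactly when it accepts.
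\end{proof}

\subsection{Corollaries}
Both corollaries use the same encoding and change only the last step.

\listcor*
\begin{proof}
Compute an automaton for each sentence and run their product. This still takes one lookup per node, and the state at the root determines all the answers.
\end{proof}

\witcor*
\begin{proof}
Represent $X$ by marking nodes of the encoding. The translation in Lemma~\ref{lem:automaton} gives an automaton over $\Sigma_{g(k)}\times\{0,1\}$ that accepts exactly when the marked nodes form a set $X$ of the right sort with $G\models\varphi(X)$. Let $R(t)$ be the set of states that a node $t$ gets under the possible markings of its subtree. It is determined by the letter of $t$ and the sets of the children of $t$, so we compute all these sets from the bottom up by table lookups.

If the set at the root has no accepting state, then there is no solution. Otherwise we choose an accepting state in it and proceed from the top down. Suppose that $q\in R(t)$ has been chosen. A second table, indexed by $q$, the letter of $t$, and the sets of its children, tells us whether to mark $t$ and which states to choose from the children's sets so that $t$ gets the state $q$. The resulting marking is accepted. Both tables are computable from $k$ and $\varphi$, and each node takes constant time.
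\end{proof}

\section{Conclusions}
We have shown that the classical automata proof of Courcelle's theorem runs in TLFPT time once Bodlaender's algorithm is applied to a suitable contraction of the input. The only further step is to expand the nodes of the resulting tree into paths.

A $b$-encoding can also be read as an implicit tree decomposition of width less than $b$: the bag of a node contains, for each label, its nearest ancestor with that label, if there is one. Using Korhonen's $2^{\OO(k)}n$-time $2$-approximation~\cite{Kor21} in Lemma~\ref{lem:slow} gives $2k+2$ labels there and $2^{\OO(k)}$ labels in Theorem~\ref{thm:enc}. This matches the width obtained in~\cite{KLS26}, where the bags are listed explicitly. Our proof does not address the questions of~\cite{KLS26} on weighted problems and on decompositions of optimal width.

\end{document}
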